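\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\KG}{\mathrm{KG}}
\DeclareMathOperator{\SG}{\mathrm{SG}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[Circular colorings of Schrijver graphs]{The circular chromatic number of Schrijver graphs and their Mycielskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Lih and Liu asked how large $n$ has to be, in terms of $k$, for the circular chromatic number of the Schrijver graph $\SG(n,k)$ to equal its chromatic number. We show that the threshold lies between $4k-2$ and $8k-6$. The best previous upper bound was cubic in $k$, and the best lower bound was $(2+o(1))k$. Chang, Huang and Zhu conjectured that the two parameters agree on the $t$-th iterated Mycielskian of $K_n$ whenever $n\geq t+2$. We prove this for $n\geq 4t+3$, where the earlier general results required $n$ to be exponential in $t$. Both statements are special cases of one theorem, which determines the threshold for the $t$-th Mycielskian of $\SG(n,k)$ up to an absolute constant factor. The colorings we use adapt a construction of Arana, Haxell, Kaiser and Stehl\'ik for $G$-stable Kneser graphs.
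\end{abstract}

\maketitle

\section{Introduction}

A \emph{circular $\rho$-coloring} of a graph $G$ is a map $c\colon V(G)\to\RR/\rho\ZZ$ under which adjacent vertices are at distance at least $1$. The infimum of all $\rho$ for which such a map exists is the \emph{circular chromatic number} $\chi_c(G)$, introduced by Vince~\cite{Vin88}. It satisfies $\chi(G)-1<\chi_c(G)\leq\chi(G)$, and much of the work on it concerns the question of when $\chi_c(G)=\chi(G)$; see the survey~\cite{Zhu01}.

For $n\geq 2k\geq 2$, the Kneser graph $\KG(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as vertices, two of them being adjacent when they are disjoint. A subset of $[n]$ is \emph{stable} if no two of its elements are cyclically consecutive, and the stable $k$-sets induce the Schrijver graph $\SG(n,k)$. By the theorems of Lov\'asz~\cite{Lov78} and Schrijver~\cite{Sch78}, both graphs have chromatic number $n-2k+2$. Chen~\cite{Che11} proved that $\chi_c=\chi$ for all Kneser graphs, as conjectured by Johnson, Holroyd and Stahl~\cite{JHS97}.

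Schrijver graphs behave differently, since $\SG(2k+1,k)$ is an odd cycle. Lih and Liu~\cite{LL02} showed that $\chi_c(\SG(n,2))=n-2$ for all $n\geq 6$, and asked from which value of $n$ onwards $\chi_c(\SG(n,k))=\chi(\SG(n,k))$ holds for a general $k$. Hajiabolhassan and Zhu~\cite{HZ03a} proved that $n\geq 2k^2(k-1)$ suffices; see~\cite{AT18} for extensions. Meunier~\cite{Meu05} and, independently, Simonyi and Tardos~\cite{ST06} proved equality for all even $n$. In the other direction, it is shown in~\cite{ST06} that equality fails if $n$ is odd and $k$ is large compared with $n-2k$. That argument needs $n$ to be at least quadratic in $n-2k$, so it only bounds the threshold from below by $(2+o(1))k$.

A similar problem concerns the \emph{Mycielskian} $M(G)$. This graph arises from $G$ by adding a \emph{twin} $v'$ of each vertex $v$, adjacent to the neighbors of $v$ in $G$, and a \emph{root} adjacent to all the twins. We write $M^t(G)$ for the result of $t$ iterations, so that $\chi(M^t(G))=\chi(G)+t$~\cite{Myc55}. Chang, Huang and Zhu~\cite{CHZ99} proved that $\chi_c(M^t(K_{t+1}))\leq\chi(M^t(K_{t+1}))-\frac12$ for $t\geq1$, and conjectured that $\chi_c(M^t(K_n))=n+t$ whenever $n\geq t+2$. This is known when $n+t$ is even~\cite{ST06}. Without the parity assumption, it was proved for $n\geq 2^t+2$ by Hajiabolhassan and Zhu~\cite{HZ03b}, and for $n\geq 2^{t-1}+2t-2$ (where $t\geq2$) by Liu~\cite{Liu04}. All the general bounds known to us are exponential in $t$.

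Since $\SG(n,1)=K_n$, the two problems can be stated together. For $k\geq1$ and $t\geq0$, let $\tau(k,t)$ be the least integer $n_0\geq 2k$ such that
\[
  \chi_c(M^t(\SG(n,k)))=n-2k+2+t\qquad\text{for all }n\geq n_0.
\]
Thus Lih and Liu ask for $\tau(k,0)$, and the conjecture of Chang, Huang and Zhu says that $\tau(1,t)=t+2$. Our main result determines the order of growth of $\tau$ in both variables.

\begin{theorem}\label{thm:main}
  For all $k\geq1$ and $t\geq0$,
  \[
    4k+t-2\leq\tau(k,t)\leq 8k+4t-5.
  \]
  Moreover, $\tau(k,0)\leq 8k-6$.
\end{theorem}

This answers the question of Lih and Liu to within a factor of two, and proves the conjecture of Chang, Huang and Zhu for $n\geq4t+3$. We do not find the exact value of $\tau$. In particular, our results do not decide the conjecture when $n+t$ is odd and $t+3\leq n\leq 4t+2$.

For $k=1$, the lower bound in Theorem~\ref{thm:main} is the result of~\cite{CHZ99} quoted above (and is trivial if $t=0$). For $k\geq2$ it follows from the next theorem.

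\begin{theorem}\label{thm:strict}
  Let $k\geq2$.
  \begin{enumerate}
    \item If $n$ is odd and $2k+1\leq n\leq4k-3$, then $\chi_c(\SG(n,k))\leq\chi(\SG(n,k))-\frac12$.
    \item If $t\geq0$ and $n=4k+t-3$, then $\chi_c(M^t(\SG(n,k)))\leq\chi(M^t(\SG(n,k)))-\frac12$.
  \end{enumerate}
\end{theorem}

The idea behind Theorem~\ref{thm:strict} comes from a recent paper of Arana, Haxell, Kaiser and Stehl\'ik~\cite{AHKS26}, which does not consider circular colorings. They study the \emph{$G$-stable Kneser graph} $\KG(G,k)$, the disjointness graph of the independent $k$-sets of a graph $G$. When $G$ consists of a cycle of length $4k-4$ and an isolated vertex, they divide the cycle into groups of four and color $\KG(G,k)$ with families of Hilton--Milner type~\cite{HM67}. Such a family has two halves: the sets that contain a given point and meet a given set $L$, and the sets that contain all of $L$. This lets them absorb the sets through the isolated vertex without using a new color \cite[Theorem~2.7]{AHKS26}. In Section~\ref{sec:colorings} we use families of this type on the same $4k-3$ points, but we place their two halves separately on the circle, so that each half can belong to two families. The result is a saving of half a color.

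The upper bounds in Theorem~\ref{thm:main} are a restatement of the following result.

\begin{theorem}\label{thm:equal}
  Let $k\geq1$, $t\geq0$ and $n\geq2k$. If $n\geq8k+4t-5$, or if $n+t$ is even, then $\chi_c(M^t(\SG(n,k)))=n-2k+2+t$.
\end{theorem}

The case of even $n+t$ is known~\cite{Meu05,ST06}. It is proved by finding a complete bipartite subgraph whose two sides alternate many times around the circle. In the odd case such a subgraph still exists, but gives no contradiction. We show in Section~\ref{sec:bicliques} that there are always two of them that are out of phase with each other along almost the whole circle. In Section~\ref{sec:lower} we use these two subgraphs to split $[n]$ into four parts that contain very few stable $k$-sets, which is impossible for large $n$.

It is natural to ask whether our construction is optimal.

\begin{question}
  Is $\tau(k,t)=4k+t-2$ for all $k\geq1$ and $t\geq0$?
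\end{question}

For $k=1$ this is the conjecture of Chang, Huang and Zhu, and for $k=2$ and $t=0$ the answer is positive by~\cite{LL02}.

\section{Explicit colorings}\label{sec:colorings}

In this section we prove Theorem~\ref{thm:strict}. A \emph{ring of length $p\geq3$} in a graph $G$ is a cyclic sequence $P_1,\dots,P_p$ of subsets of $V(G)$ that cover $V(G)$, such that the union of any two cyclically consecutive sets is independent. We write $H\to G$ if there is a homomorphism from $H$ to $G$.

\begin{observation}\label{obs:ring}
  If $G$ has a ring of length $p$, then $\chi_c(G)\leq p/2$, and every graph $H$ with $H\to G$ has a ring of length $p$.
\end{observation}

Indeed, we may give each vertex the color $j/2$, where $j$ is the index of a set containing it. For the second assertion, take preimages.

Let $F_k$ be the disjoint union of an isolated vertex $\infty$ and the $k-1$ paths $a_ib_ic_id_i$, where $1\leq i\leq k-1$. It has $4k-3$ vertices.

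\begin{lemma}\label{lem:paths}
  For every $k\geq2$, the graph $\KG(F_k,k)$ has a ring of length $4k-3$.
\end{lemma}

\begin{proof}
  The independent pairs in the $i$-th path are
  \[
    L_i=\{a_i,c_i\},\qquad E_i=\{a_i,d_i\},\qquad R_i=\{b_i,d_i\}.
  \]
  Let $\mathcal L_i$, $\mathcal E_i$ and $\mathcal R_i$ be the families of independent $k$-sets of $F_k$ that contain $L_i$, $E_i$ and $R_i$, respectively. For $0\leq i\leq k-1$, let $\mathcal S_i$ be the family of independent $k$-sets that contain $\infty$, meet $R_i$ (if $i\geq1$), and meet $L_{i+1}$ (if $i\leq k-2$). We claim that
  \[
    \mathcal S_0,\ \mathcal L_1,\ \mathcal E_1,\ \mathcal R_1,\ \mathcal S_1,\ \mathcal L_2,\ \dots,\ \mathcal E_{k-1},\ \mathcal R_{k-1},\ \mathcal S_{k-1}
  \]
  is a ring. Its length is $3(k-1)+k=4k-3$.

  The members of $\mathcal L_i\cup\mathcal E_i$ all contain $a_i$, those of $\mathcal E_i\cup\mathcal R_i$ all contain $d_i$, and those of $\mathcal S_{k-1}\cup\mathcal S_0$ all contain $\infty$. Each member of $\mathcal S_{i-1}\cup\mathcal L_i$ either contains $\infty$ and meets $L_i$, or contains $L_i$; any two such sets intersect. The same argument applies to $\mathcal R_i\cup\mathcal S_i$, with $R_i$ in place of $L_i$. So the union of two consecutive families is always intersecting.

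  It remains to check that every independent $k$-set $A$ is covered. If $A$ has two vertices on the $i$-th path, it lies in $\mathcal L_i\cup\mathcal E_i\cup\mathcal R_i$. Otherwise $A$ consists of $\infty$ and one vertex of each path, so for each $i$ it meets exactly one of $L_i$ and $R_i$. Let $i$ be the largest index such that $A$ meets $R_i$, or $0$ if there is none. Then $A\in\mathcal S_i$.
\end{proof}

To reach smaller values of $n-2k$ we delete the largest element of each set. This homomorphism goes back to Stahl~\cite{Sta76}, and is used for a similar purpose in~\cite[Lemma~2.12]{AHKS26}.

\begin{lemma}\label{lem:delete}
  If $n\geq2k\geq2$, then $\SG(n+2,k+1)\to\SG(n,k)$.
\end{lemma}

\begin{proof}
  Let $A$ be a stable $(k+1)$-subset of $[n+2]$, and let $B=A\setminus\{\max A\}$. Then $B\subseteq[n]$. If $B$ contained both $1$ and $n$, then $\max A=n+2$, and $A$ would not be stable. Hence $B$ is a stable subset of $[n]$. Disjoint sets have disjoint images.
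\end{proof}

We next show that one more vertex and one more Mycielski step can be added to a ring together. The argument is modeled on the colorings in~\cite{CHZ99}. The \emph{join} $G\vee H$ is the disjoint union of $G$ and $H$ together with all edges between them.

\begin{lemma}\label{lem:insert}
  If $G$ has a ring of length $p$, then $M^t(G\vee K_t)$ has a ring of length $p+4t$ for every $t\geq0$.
\end{lemma}

\begin{proof}
  There is nothing to prove for $t=0$. Suppose that $t=1$. Let $v$ be the vertex of $K_1$, let $r$ be the root, and let $P_1,\dots,P_p$ be a ring in $G$. Write $P_i'$ for the set of twins of $P_i$, and put $P_i^*=P_i\cup P_i'$. Consider the sequence
  \[
    P_1^*,\ \dots,\ P_{p-1}^*,\ P_p,\ \{r\},\ \{v\},\ \{v'\},\ P_p'.
  \]
  It covers $M(G\vee K_1)$. An independent set of $G$ stays independent when its twins are added, which takes care of the consecutive pairs among the first $p$ sets, and of the pair $P_p',P_1^*$. The other four pairs have independent unions because $r$ is adjacent only to twins, the twins are pairwise non-adjacent, and $v$ is not adjacent to $v'$.

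  For $t\geq2$ we use induction. For any graphs $H$ and $K$ we have $M(H\vee K)\to M(H)\vee K$: send the twin of each vertex of $K$ to that vertex, and fix everything else. Moreover, $H\to H'$ implies $M(H)\to M(H')$. Therefore
  \[
    M^t(G\vee K_t)\to M^{t-1}\bigl(M(G\vee K_1)\vee K_{t-1}\bigr),
  \]
  and the graph on the right has a ring of length $(p+4)+4(t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
  We begin with (2). Let $n=4k+t-3$, and identify $F_k$ with a spanning subgraph of the path $1,2,\dots,4k-3$. Label the vertices of $K_t$ by the remaining $t$ elements of $[n]$. Send each stable $k$-set that contains one of these $t$ elements to its largest element, and every other stable $k$-set to itself. This shows that $\SG(n,k)\to\KG(F_k,k)\vee K_t$. By Lemmas~\ref{lem:paths} and~\ref{lem:insert} and Observation~\ref{obs:ring},
  \[
    \chi_c(M^t(\SG(n,k)))\leq\tfrac12(4k-3+4t)=(n-2k+2+t)-\tfrac12.
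  \]

  For (1), put $\ell=(n-2k+3)/2$. Then $2\leq\ell\leq k$ and $n-2(k-\ell)=4\ell-3$. Applying Lemma~\ref{lem:delete} $k-\ell$ times gives $\SG(n,k)\to\SG(4\ell-3,\ell)$. By (2) with $t=0$, we get $\chi_c(\SG(n,k))\leq2\ell-\frac32=n-2k+\frac32$.
\end{proof}

\section{Alternating bicliques}\label{sec:bicliques}

A \emph{biclique map of dimension $m$} for a graph $G$ is a continuous map $\mu\colon\RR^m\to\RR^{V(G)}$ such that
\begin{enumerate}
  \item $\mu(-x)=-\mu(x)$ for all $x$, and $\mu(x)\neq0$ for $x\neq0$;
  \item if $\mu_u(x)>0>\mu_v(x)$, then $u$ and $v$ are adjacent.
\end{enumerate}
The existence of such a map is a reformulation of $G$ being \emph{topologically $m$-chromatic} in the sense of~\cite{ST06}. We call a vertex $v$ \emph{positive} or \emph{negative} at $x$ according to the sign of $\mu_v(x)$.

Throughout this section, $G$ is a graph with a biclique map $\mu$ of dimension $m\geq2$ and a circular $\rho$-coloring $c$, where $m-1<\rho<m$. Put
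\[
  N=m-1,\qquad\eta=\rho-N,
\]
so that $0<\eta<1$, and let $S^N$ be the unit sphere of $\RR^m$. We use the Borsuk--Ulam theorem in the following form: every continuous odd map $S^N\to\RR^N$ has a zero (see~\cite{Mat03}).

For $x\in S^N$, mark the color of each positive vertex with $+$ and the color of each negative vertex with $-$. Points with opposite marks are at distance at least $1$. Hence the number $s(x)$ of sign changes around the circle is at most $\rho$. It is therefore an even integer with $s(x)\leq N$.

Let $\mathcal T_D$ be the space of real trigonometric polynomials of period $\rho$ and degree at most $D$; its dimension is $2D+1$. Define
\[
  Z_D=\Bigl\{x\in S^N:\ \sum_{v\in V(G)}\mu_v(x)f(c(v))=0\ \text{ for all }f\in\mathcal T_D\Bigr\}.
\]
Forcing sign changes by orthogonality to $\mathcal T_D$ is a standard device; see, e.g.,~\cite{ABF20} for its use with the Borsuk--Ulam theorem.

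\begin{lemma}\label{lem:signs}
  If $x\in Z_D$, then $s(x)\geq2D+2$.
\end{lemma}

\begin{proof}
  Suppose that $s(x)=2j\leq2D$. At each sign change choose a point $\zeta_i$ strictly between the two marked points involved. The function
  \[
    f(\theta)=\pm\prod_{i=1}^{2j}\sin\frac{\pi(\theta-\zeta_i)}{\rho}
  \]
  belongs to $\mathcal T_D$, and it vanishes and changes sign exactly at the points $\zeta_i$. For one choice of the leading sign, every term $\mu_v(x)f(c(v))$ with $\mu_v(x)\neq0$ is positive. As $\mu(x)\neq0$, this contradicts $x\in Z_D$.
\end{proof}

We first recover the result of Meunier~\cite{Meu05} and of Simonyi and Tardos~\cite{ST06}.

\begin{corollary}\label{cor:odd}
  The dimension $m$ is odd.
\end{corollary}

\begin{proof}
  Otherwise $D=(N-1)/2$ is an integer and $\mathcal T_D$ has dimension $N$. By the Borsuk--Ulam theorem there is a point $x\in Z_D$, and Lemma~\ref{lem:signs} gives $s(x)\geq N+1$, which is impossible.
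\end{proof}

So $N$ is even. Let $Z=Z_{N/2-1}$. This set is closed and symmetric, and it is defined by $N-1$ equations, one fewer than the Borsuk--Ulam theorem allows. We will use the remaining equation to prescribe a phase.

By Lemma~\ref{lem:signs}, every $x\in Z$ has $s(x)=N$. Lift the marked points to $\RR$. They split into maximal runs of equal marks, which we call the \emph{blocks} of $x$ and number consecutively by the integers. We regard a block as a set of vertices, each with a real position; block $j+N$ is then block $j$ translated by $\rho$. Consecutive blocks are at distance at least $1$, so the positions in a single block span an interval of length at most $\eta$. The \emph{center} $p_j$ of block $j$ is the average of its positions, the position of $v$ being weighted by $|\mu_v(x)|$.

Call a real sequence $(p_j)_{j\in\ZZ}$ a \emph{grid} if $p_{j+1}\geq p_j+1$ and $p_{j+N}=p_j+\rho$ for all $j$. The centers of $x$ form a grid. Every grid satisfies
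\begin{equation}\label{eq:grid}
  \ell\leq p_{j+\ell}-p_j\leq\ell+\eta\qquad\text{for }0\leq\ell\leq N.
\end{equation}

\begin{lemma}\label{lem:phase}
  For every grid $(r_j)$ there is a point $x\in Z$ whose blocks can be numbered so that $p_j\geq r_j$ for all $j$, with equality for at least one $j$.
\end{lemma}

\begin{proof}
  Let $\Psi\colon\RR\to\RR$ be the increasing function that satisfies $\Psi(r_j)=j$ and is linear on each interval $[r_j,r_{j+1}]$. Then $\Psi(\theta+\rho)=\Psi(\theta)+N$. For $x\in Z$, number the blocks so that the even ones are positive, and put
  \[
    g(x)=\min_{j\in\ZZ}\bigl(\Psi(p_j)-j\bigr),\qquad h(x)=\sin\pi g(x).
  \]
  The minimum exists because the expression has period $N$ in $j$. Shifting the numbering by $\ell$ changes $g(x)$ by $\pm\ell$. Our numbering is unique up to an even shift, so $h$ is well defined. The point $-x$ has the same blocks and centers as $x$, with the marks exchanged, and so $h(-x)=-h(x)$.

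  We claim that $h$ is continuous on $Z$. Let $y\in Z$ be close to $x\in Z$. Every vertex that is positive or negative at $x$ has the same sign at $y$. Since $s(y)=s(x)$, each block of $y$ contains exactly one block of $x$. The other vertices in it have weights tending to $0$ as $y\to x$, and positions within $\eta$ of that block. Hence the centers of $y$ tend to those of $x$, which proves the claim.

  By the Tietze extension theorem, $h$ extends to a continuous function $\tilde h$ on $S^N$, and $\frac12(\tilde h(x)-\tilde h(-x))$ is an odd extension. Apply the Borsuk--Ulam theorem to this function together with the $N-1$ odd functions that define $Z$. We obtain $x\in Z$ with $h(x)=0$, that is, with $g(x)\in\ZZ$. After shifting the numbering, by a possibly odd amount, we have $\min_j(\Psi(p_j)-j)=0$, as required.
\end{proof}

For $x\in Z$ with centers $(p_j)$, the \emph{$j$-th gap} of $x$ is the image in $\RR/\rho\ZZ$ of the open interval $(p_{j+1}-1,\,p_j+1)$. It depends only on $j$ modulo $N$, and by~\eqref{eq:grid} its length is between $1-\eta$ and $1$.

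\begin{lemma}\label{lem:gap}
  Let $x\in Z$. The vertices whose colors lie in the $j$-th gap of $x$ form an independent set. If $u$ is such a vertex, then each of the blocks $j$ and $j+1$ contains a vertex that is not adjacent to $u$.
\end{lemma}

\begin{proof}
  Two points of an open arc of length at most $1$ are at distance less than $1$, which gives the first assertion. Lift $c(u)$ to a point $\theta\in(p_{j+1}-1,p_j+1)$. Since $p_{j+1}\geq p_j+1$, the point $\theta$ is at distance less than $1$ from both $p_j$ and $p_{j+1}$. The positions in block $j$ span an interval of length less than $1$ that contains $p_j$. The endpoint of this interval nearest to $\theta$ is therefore at distance less than $1$ from $\theta$, and a vertex in this position is not adjacent to $u$. The same holds for block $j+1$.
\end{proof}

The following lemma is the main step towards Theorem~\ref{thm:equal}.

\begin{lemma}\label{lem:two}
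  There are points $x,y\in Z$ whose gaps, together with two arcs of length at most $\eta$, cover $\RR/\rho\ZZ$.
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:phase}, applied to the grid $(j\rho/N)$, shows that $Z\neq\emptyset$. Take any $x\in Z$, with centers $(a_j)$, and fix $\varepsilon$ with $0<\varepsilon<1-\eta$. Apply Lemma~\ref{lem:phase} to the grid $r_j=a_{j+2}-2+\varepsilon$, and let $(b_j)$ be the centers of the resulting point $y$. After shifting both numberings by the same amount, we have
  \[
    b_j\geq a_{j+2}-2+\varepsilon\ \text{ for all }j,\qquad b_0=a_2-2+\varepsilon.
  \]

  The complements of the gaps of $x$ and of $y$ lift to the unions of the intervals
  \[
    I_j=[a_{j-1}+1,\,a_{j+1}-1]\qquad\text{and}\qquad J_j=[b_{j-1}+1,\,b_{j+1}-1],
  \]
  respectively. By~\eqref{eq:grid}, these intervals have length at most $\eta$, and each $I_j$ lies strictly to the left of $I_{j+1}$. By periodicity it is enough to determine which of the intervals $I_\ell$ can meet $J_j$, for $0\leq j\leq N-1$. On one side,
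  \[
    \min J_j=b_{j-1}+1\geq a_{j+1}-1+\varepsilon>\max I_j.
  \]
  On the other side, \eqref{eq:grid} gives
  \[
    \max J_j=b_{j+1}-1\leq b_0+j+\eta<a_2+j-1.
  \]

  If $j\geq2$, then $a_2+j-1\leq a_j+1=\min I_{j+1}$. Thus $J_j$ lies strictly between $I_j$ and $I_{j+1}$, and meets none of the intervals $I_\ell$. If $j=1$, then $\max J_1<a_2<\min I_3$. If $j=0$, then $\max J_0<a_2-1<a_1+1=\min I_2$, because $a_2-a_1\leq1+\eta$. Hence every point outside the gaps of $x$ and $y$ lies in the image of $J_0\cap I_1$ or of $J_1\cap I_2$.
\end{proof}

\section{General lower bound}\label{sec:lower}

To apply the results of Section~\ref{sec:bicliques}, we need a biclique map for $M^t(\SG(n,k))$. Its existence is well known: for Schrijver graphs it is the argument of B\'ar\'any~\cite{Bar78} and Schrijver~\cite{Sch78}, and for Mycielskians see~\cite{GJS04,ST06}. We construct it explicitly, because we need to control the number of roots and their twins that it uses at any one point. For a real number $a$ we write $a_+=\max(a,0)$, and we apply this notation to vectors coordinatewise.

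\begin{lemma}\label{lem:gale}
  For $n\geq2k\geq2$, the graph $\SG(n,k)$ has a biclique map of dimension $n-2k+2$.
\end{lemma}

\begin{proof}
  Let $W$ be the space of vectors $x\in\RR^n$ such that $\sum_{i=1}^nx_iq(i)=0$ for every polynomial $q$ of degree at most $2k-2$. Its dimension is $n-2k+1$. A nonzero $x\in W$ has at least $2k-1$ sign changes, for otherwise some such $q$ would have the same sign as $x$ at every nonzero coordinate. So $x$ has $2k$ nonzero coordinates with alternating signs. The positive ones among them are indexed by a stable $k$-set, and so are the negative ones.

  Define $\nu\colon W\to\RR^{V(\SG(n,k))}$ by $\nu_A(x)=\min_{i\in A}(x_i)_+$. We have just seen that $\nu(x)\neq0$ for $x\neq0$. If $\nu_A(x)>0$ and $\nu_B(-x)>0$, then $A\cap B=\emptyset$. Let $\mathbf 1$ be the all-ones vector, and let $e$ be the unit vector of some fixed vertex. For $x\in W$ and $s\geq0$, put
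  \[
    \mu(x,s)=\nu(x)-\bigl(\nu(-x)-s\mathbf 1\bigr)_++\bigl(s-\|\nu(-x)\|_\infty\bigr)_+\,e,
  \]
  and for $s\leq0$ put $\mu(x,s)=-\mu(-x,-s)$. The two definitions agree at $s=0$, so $\mu$ is continuous and odd on $W\times\RR$.

  It suffices to check the remaining conditions for $s\geq0$. If $x\neq0$, then $\mu(x,s)$ is positive on the nonempty support of $\nu(x)$, and if $x=0$, then $\mu(x,s)=se$. If some vertex is negative, then the last term vanishes. In that case all positive vertices are in the support of $\nu(x)$ and all negative vertices are in the support of $\nu(-x)$, so they are adjacent.
\end{proof}

Let $G$ be a graph. We say that each vertex $A$ of $G$ is a \emph{copy} of itself in $M^t(G)$, and that the twin of a copy of $A$ is again a copy of $A$. The remaining vertices of $M^t(G)$, namely the roots and their iterated twins, are called \emph{extra}. The next observation is immediate by induction on $t$.

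\begin{observation}\label{obs:copies}
  Let $A$ and $B$ be vertices of $G$. If some copy of $A$ is adjacent to some copy of $B$ in $M^t(G)$, then $A$ and $B$ are adjacent in $G$. If $A$ and $B$ are adjacent in $G$, then $A$ itself is adjacent to every copy of $B$.
\end{observation}

\begin{lemma}\label{lem:mycielski}
  If $G$ has a biclique map of dimension $m$, then $M^t(G)$ has a biclique map $\mu$ of dimension $m+t$ such that, for every $x$, the vector $\mu(x)$ is nonzero on at most $t$ extra vertices.
\end{lemma}

\begin{proof}
  We use induction on $t$, the case $t=0$ being trivial. Let $\mu$ be such a map for $M^t(G)$, and let $v_1,\dots,v_q$ be the vertices of this graph. For $x\in\RR^{m+t}$ and $s\geq0$, we transfer the first $s$ units of negative weight to the twins, and give what is left of $s$ to the new root $r$. Formally, put
  \[
    w_i=(-\mu_{v_i}(x))_+,\qquad\sigma_i=w_1+\dots+w_i,\qquad z_i=\min(s,\sigma_i)-\min(s,\sigma_{i-1}),
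  \]
  where $\sigma_0=0$. Then $0\leq z_i\leq w_i$. Define
  \[
    \tilde\mu_{v_i}(x,s)=\mu_{v_i}(x)+z_i,\qquad\tilde\mu_{v_i'}(x,s)=-z_i,\qquad\tilde\mu_r(x,s)=(s-\sigma_q)_+,
  \]
  and put $\tilde\mu(x,s)=-\tilde\mu(-x,-s)$ for $s\leq0$. The two definitions agree at $s=0$, so $\tilde\mu$ is continuous and odd.

  Again we may assume that $s\geq0$. The coordinates of $v_i$ and $v_i'$ add up to $\mu_{v_i}(x)$, so $\tilde\mu(x,s)\neq0$ if $x\neq0$. If $x=0$ and $s>0$, then $r$ is positive. Each positive vertex other than $r$ is positive under $\mu$. Each negative vertex is either negative under $\mu$, or is the twin of such a vertex. Thus every positive vertex other than $r$ is adjacent to every negative vertex. If $r$ is positive, then $z_i=w_i$ for all $i$, so all negative vertices are twins and are adjacent to $r$.

  Finally, $v_i$ and $v_i'$ both have nonzero coordinates only if $\sigma_{i-1}<s<\sigma_i$. This happens for at most one $i$, and if it does, then the coordinate of $r$ is zero. If $\mu_{v_i}(x)=0$, then both $v_i$ and $v_i'$ have coordinate zero. Hence the number of extra vertices with a nonzero coordinate increases by at most one.
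\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
  Let $G=M^t(\SG(n,k))$ and $m=\chi(G)=n-2k+2+t$, and suppose that $\chi_c(G)<m$. By rescaling, we may choose a circular $\rho$-coloring $c$ of $G$ with $m-1<\rho<m$. Let $\mu$ be the biclique map of dimension $m$ given by Lemmas~\ref{lem:gale} and~\ref{lem:mycielski}. By Corollary~\ref{cor:odd}, $m$ is odd, and hence so is $n+t$. It remains to prove that $n\leq8k+4t-6$.

  Let $x$ and $y$ be the points given by Lemma~\ref{lem:two}. By Observation~\ref{obs:copies}, a stable set with a positive copy at $x$ is disjoint from every stable set with a negative copy at $x$. We can therefore choose a partition $[n]=X^+\cup X^-$ such that the former sets lie in $X^+$ and the latter in $X^-$. Choose a partition $[n]=Y^+\cup Y^-$ for $y$ in the same way. The four intersections $X^\pm\cap Y^\pm$ form a partition $T_1,\dots,T_4$ of $[n]$. Let $H_i$ be the subgraph of $\SG(n,k)$ induced by the stable $k$-sets contained in $T_i$. Let $H$ be the subgraph induced by the vertices of $H_1,\dots,H_4$, regarded as a subgraph of $G$. We estimate $\chi(H)$ in two ways.

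  First, we claim that $\chi(H_i)\geq|T_i|-2k+2$. This is trivial if $|T_i|\leq2k-2$. If $|T_i|=2k-1$, then $T_i\neq[n]$, so $T_i$ induces a union of paths in the $n$-cycle and contains a stable $k$-set. If $|T_i|\geq2k$, then the $k$-sets that are stable in the cyclic order of $T_i$ are also stable in $[n]$. They induce a graph isomorphic to $\SG(|T_i|,k)$, and the claim follows from Schrijver's theorem. As the sets $T_i$ are disjoint, $H$ is the join of the graphs $H_i$, and so
  \begin{equation}\label{eq:join}
    \chi(H)\geq n-8k+8.
  \end{equation}

  For the second estimate, call the $j$-th gap of $x$ \emph{occupied} if one of the blocks $j$ and $j+1$ contains an extra vertex. Modulo $N=m-1$, at most $t$ blocks of $x$ contain an extra vertex, so at most $2t$ gaps of $x$ are occupied.

  Let $A$ be a vertex of $H$ whose color lies in the $j$-th gap of $x$. We claim that this gap is occupied. The set $A$ lies in $X^+$ or in $X^-$; by symmetry, assume that $A\subseteq X^+$. One of the blocks $j$ and $j+1$ is negative, and by Lemma~\ref{lem:gap} it contains a vertex $v$ that is not adjacent to $A$. If $v$ were a copy of a stable set $B$, then $B\subseteq X^-$ would be disjoint from $A$, and $A$ would be adjacent to $v$ by Observation~\ref{obs:copies}. Hence $v$ is extra, which proves the claim.

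  The same argument applies to $y$. By Lemma~\ref{lem:two}, the colors of the vertices of $H$ therefore lie in the union of at most $4t$ gaps and two arcs of length less than $1$. The vertices with colors in any one of these gaps or arcs form an independent set, so $\chi(H)\leq4t+2$. Together with~\eqref{eq:join}, this gives $n\leq8k+4t-6$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:strict} and~\ref{thm:equal} and the result of~\cite{CHZ99} for $k=1$. For its last assertion, note that $8k-6$ is even.

The same bound holds for every $G$-stable Kneser graph in which $G$ is a union of paths.

\begin{corollary}\label{cor:paths}
  Let $G$ be a disjoint union of paths with $n\geq8k+4t-5$ vertices in total. Then $\chi_c(M^t(\KG(G,k)))=\chi(M^t(\KG(G,k)))=n-2k+2+t$.
\end{corollary}

\begin{proof}
  We may regard $G$ as a spanning subgraph of the $n$-cycle. Then $\SG(n,k)\subseteq\KG(G,k)\subseteq\KG(n,k)$, and these inclusions are preserved by $M^t$. The circular chromatic number is thus at least $n-2k+2+t$ by Theorem~\ref{thm:equal}, and the chromatic number is at most $\chi(\KG(n,k))+t=n-2k+2+t$.
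\end{proof}

When $G$ has no edges, Corollary~\ref{cor:paths} concerns the iterated Mycielskians of Kneser graphs. For these, equality was proved by Alishahi and Hajiabolhassan~\cite{AH10} under a lower bound on $n$ that is exponential in $t$. For $t=0$, Lemma~\ref{lem:paths} shows that Corollary~\ref{cor:paths} would be false with $n\geq4k-3$ in place of $n\geq8k-5$. By contrast, Chen's theorem~\cite{Che11} says that no lower bound on $n$ is needed when $t=0$ and $G$ has no edges.

\end{document}
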